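# Critical thresholds of binary matroids: a disproof of the Geelen–Nelson conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geelen and Nelson conjectured that a binary matroid with critical number $c$ has critical threshold $1-i2^{-c}$ for some $i\in\{2,3,4\}$. This would be the geometric analogue of the classification of chromatic thresholds of graphs. We disprove the conjecture for every $c\ge2$. For each such $c$, the value $i=5/2$ occurs, and so do infinitely many other values. As $c$ varies, the values of $i$ are dense in $[2,3]$. The main tool is a many-sheeted version of the Borsuk–Hajnal construction of Łuczak and Thomassé.

## 1. Introduction

All vector spaces are finite and over $\mathbb F_2$. We write $\mu$ for density in the ambient space and $\langle\cdot\rangle$ for linear span.

A *matroid* is a set $M\subseteq V\setminus\{0\}$. It *contains* a matroid $N$ if some injective linear map $\langle N\rangle\to V$ sends $N$ into $M$. Otherwise it is *$N$-free*. The *critical number* $\chi(M)$ is the least $c$ such that some linear map $V\to\mathbb F_2^c$ vanishes nowhere on $M$. We often use the facts that $\chi(M)\le\dim\langle M\rangle$ and that $\chi(M\cap W)\ge\chi(M)-\operatorname{codim}W$ for every subspace $W$.

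The *critical threshold* $\theta(N)$ is the infimum of those $\alpha>0$ for which the $N$-free matroids of density at least $\alpha$ have bounded critical number. Requiring $M$ to span $V$ gives the same number.

For graphs, Allen, Böttcher, Griffiths, Kohayakawa and Morris [1], building on Łuczak and Thomassé [9], proved that the chromatic threshold takes exactly three values for each chromatic number at least 3. Geelen and Nelson proposed the following analogue.

**Conjecture** ([4, Conjecture 1.7]). For every nonempty matroid $N$, the number $2^{\chi(N)}(1-\theta(N))$ is $2$, $3$ or $4$.

Their Conjectures 5.1 and 5.2 predict which value occurs. For $\chi(N)=2$ the predictions are as follows.

- The threshold is $0$ if there is a hyperplane $H$ of $\langle N\rangle$ such that $N\cap H$ is independent and every odd circuit has at least four elements outside $H$. This class is called $\mathcal N_0$.
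- The threshold is $1/4$ if $N\notin\mathcal N_0$ but $N\cap H$ is independent for some hyperplane $H$.
- The threshold is $1/2$ otherwise.

### Previous results

Geelen and Nelson [4] proved that the predicted value is always a lower bound. Their Erdős–Stone theorem [3] gives $\theta(N)\le1-2^{1-\chi(N)}$, which settles the cases where this is the predicted value. The conjecture has also been verified for:

- the triangle [4];
- longer odd circuits [5];
- all projective geometries (Tidor [13]);
- an affine geometry together with one further point (Luo [10]).

To my knowledge, no threshold other than the three conjectured values was known.

### New results

**Theorem 1.**

(a) For every $c\ge2$ there is a matroid $N$ with $\chi(N)=c$ and $\theta(N)=1-\frac52\,2^{-c}$. In particular, $3/8$ is a critical threshold.

(b) For every $c\ge2$, the matroids with critical number $c$ have infinitely many different critical thresholds.

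(c) The closure of the set of numbers $2^{\chi(N)}(1-\theta(N))$ contains $[2,3]$.

There are also very simple counterexamples. For independent vectors $e_0,\dots,e_k$, let
$$A_k=\{e_1,\dots,e_k\}\cup\big(e_0+\langle e_1,\dots,e_k\rangle\big).$$
This matroid has critical number 2 and predicted threshold $1/4$.

**Theorem 2.** For $k\ge16$,
$$\frac12-\frac4{\sqrt k}\le\theta(A_k)\le\frac12-2^{-k-1}.$$
Moreover, some matroid in $\mathcal N_0$ has critical threshold at least $\frac12-\frac4{\sqrt k}$.

Thus even where the predicted threshold is $0$, the true one can be arbitrarily close to the trivial bound $1/2$.

### Method

The Borsuk–Hajnal graphs of [9] attach a dense family of spherical caps to a sparse Borsuk graph. The Borsuk graph has large chromatic number. However, a cap selects one sheet of the antipodal double cover, so the graph looks locally bipartite from every cap [9, Lemma 1]. In the binary analogue used in [4], the caps are Ruzsa's niveau sets.

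We replace the double cover by a cover with $2^q$ sheets. The result is a set $S$ of large critical number on which $q$ different parity functions are locally well defined. Polynomials on the cover then give obstructions that a single parity cannot give. The matching upper bounds come from a general formula, Theorem 10.

### Quoted results

Besides the classical theorems of Mantel, Ramsey and Lucas, we use the following.

**(ES)** [3]. For every matroid $N$ and $\eta>0$, if $\dim V$ is large enough, then every matroid $M\subseteq V$ with $\mu(M)\ge1-2^{1-\chi(N)}+\eta$ contains $N$. In particular, a set of positive density in a large space contains a large affine subspace.

**(Rem)** [8, 12]. For all $a,b,\varepsilon$ there is $\delta>0$ with the following property. Suppose a linear system of rank $a$ in $b$ unknowns over a finite field $K$ has at most $\delta|K|^{b-a}$ solutions in $X^b$, where $X\subseteq K$. Then all these solutions can be destroyed by deleting at most $\varepsilon|K|$ elements of $X$.

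**(Cam)** [2, Theorem 1.1]. Let $\dim V>d\ge1$. If $M\subseteq V$ is $\mathrm{PG}(d,2)$-free and $\mu(M)>1-3\cdot2^{-d-1}$, then $M\cap V_0$ is triangle-free for some subspace $V_0$ of codimension $d-1$.

Here $\mathrm{PG}(d,2)=\mathbb F_2^{d+1}\setminus\{0\}$, and a triangle is $\mathrm{PG}(1,2)$.

## 2. A Borsuk–Hajnal construction with many sheets

View $\mathbb F_2^{[q]\times[n]}$ as the space of $q\times n$ matrices. Let $z_s$ be the matrix with ones in row $s$ and zeros elsewhere.

The fibres of the map in the next lemma play the role of caps. It is important that $n$ is much smaller than $q$. The proof uses the exponential-clock rounding technique; compare [11] and the related "spherical cubes" of [7].

**Lemma 3.** For all $r\ge1$ and $0<\varepsilon<1$ there is $C$ with the following property. For every $q\ge2$ there are $n\le C\log q$ and a map $\sigma:\mathbb F_2^{[q]\times[n]}\to\mathbb F_2^q$ such that:

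1. $\sigma(y+z_s)=\sigma(y)+e_s$ for all $y$ and $s$;
2. for at least a $1-\varepsilon$ fraction of all $y$, the map $\sigma$ is constant on the Hamming ball of radius $r$ about $y$.

*Proof.* Choose $\lambda>1$ with $\lambda^{-2r}\ge1-\varepsilon/2$, and put $\beta=2/(\lambda^{1/2}+\lambda^{-1/2})<1$. Let $n$ be the least positive odd integer with $q\lambda^r\beta^n\le\varepsilon/2$.

For matrices $y,w$, let $d_s(y,w)$ be their Hamming distance in row $s$, and put
$$D(y,w)=\sum_s\min\{d_s(y,w),\,n-d_s(y,w)\}.$$
Take independent exponential random variables $X_w$ of mean 1, one for each matrix $w$. Let $w(y)$ be the almost surely unique minimiser of $X_w\lambda^{D(y,w)}$. Set $\sigma_s(y)=1$ if and only if $d_s(y,w(y))>n/2$. Since $w(y+z_s)=w(y)$ and $n$ is odd, property 1 holds.

Fix $y$, and let $p_w$ be the probability distribution proportional to $\lambda^{-D(y,w)}$. Call $w$ *safe* if $|d_s(y,w)-n/2|>r$ for all $s$. Under $p$ the rows of $w$ are independent. A given row violates the safety condition with probability at most
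$$\frac{2^n\lambda^{r-n/2}}{(1+\lambda^{-1})^n}=\lambda^r\beta^n.$$
So the safe matrices have total $p$-measure at least $1-\varepsilon/2$.

Let $\mathcal E_w$ be the event that $\lambda^{2r}X_w\lambda^{D(y,w)}<X_{w'}\lambda^{D(y,w')}$ for all $w'\ne w$. These events are disjoint, and
$$\Pr(\mathcal E_w)=\frac{\lambda^{-2r}p_w}{\lambda^{-2r}p_w+1-p_w}\ge\lambda^{-2r}p_w.$$
Hence, with probability at least $1-\varepsilon$, the event $\mathcal E_w$ holds for some safe $w$.

Suppose it does, and let $y'$ be within distance $r$ of $y$. Passing from $y$ to $y'$ changes each value of $D$ by at most $r$, so $w(y')=w$. Safety then gives $\sigma(y')=\sigma(y)$. Averaging over $y$ shows that some outcome satisfies property 2. ∎

Fix $c,k\ge1$ and $0<\varepsilon<1$. Take $q$ large and apply Lemma 3 with $r=kc$. Put $R=\binom{2^c+1}2$. Let $\Lambda$ be the family of subsets of $[n]$ of size at most $c$, so that $|\Lambda|=q^{o(1)}$.

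The next lemma is a labelled form of the Erdős–Hajnal deletion argument [6].

**Lemma 4.** For large $q$ there is a family $\mathcal J$ of $R$-subsets of $[q]$, each $J\in\mathcal J$ carrying a label $U_J\in\Lambda$, such that:

- **(H1)** Any two members share at most one element, and any three pairwise intersecting members have a common element.
- **(H2)** For each $U\in\Lambda$, every $Y\subseteq[q]$ with $|Y|\ge q/(2^c|\Lambda|)$ contains a member labelled $U$.

*Proof.* For each label choose $\lceil q^{1.1}\rceil$ independent uniformly random $R$-sets. A given pair violates (H1) with probability $O(q^{-2})$, and a given triple with probability $O(q^{-3})$. The expected number of violations is therefore at most $q^{0.3+o(1)}$. With probability $1-o(1)$ there are at most $\sqrt q$ of them.

For $U$ and $Y$ as in (H2), the number of sets labelled $U$ inside $Y$ is binomial with mean $q^{1.1-o(1)}$. By Chernoff's bound it is less than $q$ with probability at most $\exp(-q^{1.1-o(1)})$. There are at most $2^q|\Lambda|$ pairs $(U,Y)$, so with probability $1-o(1)$ all these numbers are at least $q$.

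Now delete the at most $3\sqrt q$ sets involved in violations. ∎

Let $G$ be a disjoint union of complete graphs $G_J$, one for each $J\in\mathcal J$, each on $2^c+1$ vertices. Colour the edges of $G_J$ bijectively with the elements of $J$. Put
$$W=\mathbb F_2^{V(G)}\oplus\mathbb F_2^{[q]\times[n]},\qquad \widetilde W=\mathbb F_2^{V(G)}\oplus\mathbb F_2^q.$$
Let $u_J$ be the matrix with support $\{\min J\}\times U_J$. For an edge $g=ab$ of $G_J$ with colour $s$, define
$$x_g=(e_a+e_b,\ z_s+u_J)\in W,\qquad \tilde x_g=(e_a+e_b,\ e_s)\in\widetilde W.$$
Let $S=\{x_g:g\in E(G)\}$.

For a tuple $x=(x_1,\dots,x_k)$ and a set $F\subseteq\mathbb F_2^k$, write
$$x(F)=\Big\{\sum_iv_ix_i:v\in F\Big\}.$$

**Proposition 5.**

(a) We have $\chi(S)>c$, and $S$ contains no affine plane.

(b) For every $\widetilde E\subseteq\widetilde W$ there is $E\subseteq W$ with $\mu(E)\ge\mu(\widetilde E)-\varepsilon$ and the following property. Let $g_1,\dots,g_k$ be edges, let $x=(x_{g_i})$ and $\tilde x=(\tilde x_{g_i})$, and let $\emptyset\ne F\subseteq\mathbb F_2^k$. If $E$ contains a translate of $x(F)$, then $\widetilde E$ contains a translate of $\tilde x(F)$.

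*Proof.* (a) Let $\pi:W\to\mathbb F_2^c$ be linear. The vector $\pi(z_s)$ lies in the span of the images of the unit matrices $e_{s,i}$ of row $s$. Hence $\pi(z_s)=\sum_{i\in U(s)}\pi(e_{s,i})$ for some $U(s)\in\Lambda$.

The pair $(\pi(z_s),U(s))$ takes a constant value $(\zeta,U)$ on some set $Y$ of size at least $q/(2^c|\Lambda|)$. By (H2) there is $J\subseteq Y$ with label $U$. Then $\pi(u_J)=\zeta$, so $\pi(z_s+u_J)=0$ for every $s\in J$. Two vertices $a,b$ of $G_J$ satisfy $\pi(e_a)=\pi(e_b)$, and therefore $\pi(x_{ab})=0$. This proves $\chi(S)>c$.

If four distinct elements of $S$ summed to zero, their edges would form a 4-cycle in one $G_J$. But the sum would then be a sum of four distinct $z_s$, which is nonzero.

(b) Define $\Phi:W\to\widetilde W$ by $\Phi(y',y'')=(y',\sigma(y''))$. By property 1 of Lemma 3, all fibres of $\Phi$ have the same size. Call $y=(y',y'')$ *good* if $\sigma$ is constant on the ball of radius $kc$ about $y''$. Each $u_J$ has weight at most $c$, so for good $y$ and all $v\in\mathbb F_2^k$,
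$$\Phi\Big(y+\sum_iv_ix_{g_i}\Big)=\Phi(y)+\sum_iv_i\tilde x_{g_i}.$$
Let $E$ be the set of good points of $\Phi^{-1}(\widetilde E)$. Given a translate of $x(F)$ in $E$, apply the identity with $y$ equal to one of its points. It shows that $\Phi$ maps this translate onto a translate of $\tilde x(F)$, which lies in $\widetilde E$. ∎

From now on, $a(J,s)$ and $b(J,s)$ denote the two ends of the edge of colour $s$ in $G_J$. The coordinates of $y\in\widetilde W$ are written $y_a$ for $a\in V(G)$ and $y_s$ for $s\in[q]$.

## 3. Patterns

A *pattern* is a tuple $\mathcal F=(F_1,\dots,F_l)$ of nonempty subsets of $\mathbb F_2^k$, with $k,l\ge1$. Let $W$ be any space, $S\subseteq W\setminus\{0\}$ and $E\subseteq W$. An *occurrence* of $\mathcal F$ in $(S,E)$ is a linearly independent tuple $x_1,\dots,x_k,y_1,\dots,y_l$ such that
$$x_i\in S\ \text{ for all } i,\qquad y_j+x(F_j)\subseteq E\ \text{ for all } j.$$

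Let $\rho(\mathcal F)$ be the supremum of those $\rho$ for which there are pairs $(S,E)$ with no occurrence, with $\mu(E)\ge\rho$, and with $\chi(S)$ arbitrarily large. The *cost* of $\mathcal F$ is
$$\gamma(\mathcal F)=1-\rho(\mathcal F).$$
Thus, for fixed $\gamma'<\gamma(\mathcal F)$, an occurrence exists whenever $\mu(E)\ge1-\gamma'$ and $\chi(S)$ is large enough.

### 3.1 Patterns of small positive cost

Let $\mathrm{Ev}_k\subseteq\mathbb F_2^k$ be the set of vectors of even weight. Let $\gamma_k$ be the cost of the pattern consisting of this one set.

**Proposition 6.** Let $k\ge16$. There are pairs $(S,E)$ with $\chi(S)$ arbitrarily large such that:

- $S$ contains no affine plane;
- $\mu(E)\ge1-8/\sqrt k$;
- $E$ contains no translate of $x(\mathrm{Ev}_k)$ for any distinct $x_1,\dots,x_k\in S$.

Moreover, $2^{1-k}\le\gamma_k\le8/\sqrt k$.

*Proof.* Choose $t\ge1$ with $4^{t+1}\le k<4^{t+2}$, and put $h=2^{t+1}-1$. Let $\operatorname{sym}_i$ denote the $i$th elementary symmetric polynomial over $\mathbb F_2$.

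*Claim.* Let $f_1,\dots,f_t:\mathbb F_2^h\to\mathbb F_2$ be such that $f_j-\operatorname{sym}_{2^j}$ has degree less than $2^j$ for each $j$. Then $(f_1,\dots,f_t)$ takes every value $\beta\in\mathbb F_2^t$ on $\mathrm{Ev}_h$.

The indicator of the set of even-weight vectors with value $\beta$ is
$$(1+\operatorname{sym}_1)\prod_{j=1}^t(1+\beta_j+f_j).$$
It differs from $\prod_{j=0}^t\operatorname{sym}_{2^j}$ by a polynomial of degree less than $h$, and such a polynomial sums to zero over $\mathbb F_2^h$. By Lucas's theorem, $\operatorname{sym}_{2^j}(\xi)$ is the $j$th binary digit of the weight of $\xi$. So $\prod_{j=0}^t\operatorname{sym}_{2^j}$ is nonzero exactly at the all-ones vector. The indicator therefore has odd sum, which proves the claim.

Use the construction of Section 2. For $1\le j\le t$ define functions on $\widetilde W$ by
$$P_j(y)=\operatorname{sym}_{2^j}(y_s:s\in[q]),\qquad P'_j(y)=\sum_{s\in[q]}\operatorname{sym}_{2^j}\big(y_{a(J,s)}:J\ni s\big).$$
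Choose a least frequent value in $\mathbb F_2^t$ for $(P_j)_j$, and one for $(P'_j)_j$. Let $\widetilde E$ be the complement of the union of the two corresponding fibres. Then
$$\mu(\widetilde E)\ge1-2^{1-t}>1-8/\sqrt k.$$

Since $k\ge h^2$, any $k$ distinct edges include $h$ edges $g_1,\dots,g_h$ whose colours are all different or all equal. Fix $y$, and evaluate our polynomials at $y+\sum_i\xi_i\tilde x_{g_i}$ as functions of $\xi\in\mathbb F_2^h$.

- If the colours are all different, $P_j$ becomes $\operatorname{sym}_{2^j}(\xi)$ plus terms of lower degree.
- If the colours all equal $s$, the edges lie in distinct cliques. The summand of $P'_j$ indexed by $s$ becomes $\operatorname{sym}_{2^j}(\xi)$ plus terms of lower degree. By (H1), any other colour appears in at most one of these cliques, so every other summand has degree at most $1<2^j$.

In both cases the claim gives an even-weight $\xi$ with $y+\sum_i\xi_i\tilde x_{g_i}\notin\widetilde E$. Proposition 5, with $\varepsilon$ small and $c$ arbitrary, now gives the required pairs. In particular $\gamma_k\le8/\sqrt k$.

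For the lower bound, fix $\eta>0$. Suppose that $\mu(E)\ge1-2^{1-k}+\eta$ and that $\chi(S)$ is large. Choose independent $x_1,\dots,x_k\in S$. By the union bound, the vectors $y$ with $y+x(\mathrm{Ev}_k)\subseteq E$ have density at least $\eta$. The ambient space is large, so one of them lies outside $\langle x_1,\dots,x_k\rangle$. This is an occurrence. ∎

### 3.2 A pattern of cost exactly 1/4

Take the following distinct coordinates:

- two sets $I$ and $I'$ of nine coordinates each;
- one coordinate $o$;
- two coordinates $i_{\tau\tau'}$ and $i'_{\tau\tau'}$ for each pair of triples $\tau\subseteq I$, $\tau'\subseteq I'$.

For a triple $\tau$, let $T_\tau$ be the plane of even-weight vectors supported on $\tau$. The pattern $\mathcal F^*$ consists of the $l=\binom93^2$ sets
$$F_{\tau\tau'}=\big(e_{i_{\tau\tau'}}+T_\tau\big)\ \cup\ \big(e_o+e_{i'_{\tau\tau'}}+T_{\tau'}\big).$$
The first of these two planes consists of odd-weight vectors, and the second of even-weight vectors.

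**Proposition 7.** $\gamma(\mathcal F^*)=1/4$.

*Proof that $\rho(\mathcal F^*)\ge3/4$.* Use the construction of Section 2, and order $\mathcal J$ linearly. On $\widetilde W$ put
$$p(y)=\sum_sy_s,\qquad Q(y)=\sum_{s<s'}y_sy_{s'}+\sum_s\ \sum_{\substack{J<J'\\ s\in J\cap J'}}y_{a(J,s)}\,y_{b(J',s)}.$$
Let $B(u,v)=Q(u+v)+Q(u)+Q(v)$, an alternating bilinear form.

Consider distinct edges $g$ of $G_J$ and $g'$ of $G_{J'}$, with $J\le J'$. The first sum in $Q$ contributes 1 to $B(\tilde x_g,\tilde x_{g'})$ exactly when their colours differ. By (H1), the second sum contributes 1 exactly when
$$J<J',\quad J\cap J'=\{s\}\text{ for some }s,\quad a(J,s)\in g,\quad b(J',s)\in g'.\tag{1}$$
Edges of the same colour satisfy (1). Call the pair *bad* if $B(\tilde x_g,\tilde x_{g'})=0$. Thus a bad pair has different colours and satisfies (1).

There are no four pairwise bad edges. Indeed, such edges $g_1,\dots,g_4$ would lie in cliques indexed by pairwise intersecting sets $J_1<\dots<J_4$. By (H1), all the pairwise intersections equal a single set $\{s\}$. By (1), each of $g_2$ and $g_3$ contains both ends of the edge of colour $s$ in its clique. So both have colour $s$, a contradiction.

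The Ramsey number $R(3,4)$ is 9. Hence any nine edges include three whose vectors $\tilde x_1,\tilde x_2,\tilde x_3$ have pairwise $B$-value 1. The sum of $Q$ over any translate of $\langle\tilde x_1+\tilde x_2,\tilde x_1+\tilde x_3\rangle$ is
$$B(\tilde x_1+\tilde x_2,\tilde x_1+\tilde x_3)=1.$$
So $Q$ takes both values on every such translate.

Choose $\beta$ so that $\{p=0,\ Q=\beta\}$ has density at most $1/4$, and let $\widetilde E$ be the complement of this set. Assign distinct edges to the coordinates of $\mathcal F^*$ in any way. Choose triples $\tau\subseteq I$ and $\tau'\subseteq I'$ as in the previous paragraph.

Since $p(\tilde x_g)=1$ for every edge $g$, the function $p$ vanishes on one of the two planes in any translate of $\tilde x(F_{\tau\tau'})$. That plane contains a point with $Q=\beta$. So $\widetilde E$ contains no such translate, and Proposition 5 gives $\rho(\mathcal F^*)\ge3/4$.

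*Proof that $\rho(\mathcal F^*)\le3/4$.* Fix $\varepsilon>0$. Let $\mu(E)\ge3/4+\varepsilon$, and let $\chi(S)$ be large. Put $n=\lceil12/\varepsilon\rceil$.

For a set $Y$ of $n$ independent vectors, let $D_Y$ be the set of all $v$ such that
$$v+x+\langle x_1+x_2,x_1+x_3\rangle\subseteq E$$
for some distinct $x,x_1,x_2,x_3\in Y$. We first show that
$$\mu(D_Y)\ge\tfrac12+\varepsilon.\tag{2}$$

The *link* of $y\in E$ is the graph on $Y$ whose edges are the pairs $xx'$ with $y+x+x'\in E$. Let $E_0$ be the set of $y\in E$ whose link has at most $n^2/4+n$ edges. If $y\in E\setminus E_0$, then by Mantel's theorem its link has a triangle avoiding any given vertex. Hence $y+Y\subseteq D_Y$.

Let $\mathsf Af(v)=\frac1n\sum_{x\in Y}f(v+x)$. This operator is self-adjoint. Put $\alpha=\mathsf A1_E$ and $\alpha_0=\mathsf A1_{E_0}$. Then $0\le\alpha_0\le\alpha\le1$, and $\alpha_0=\alpha$ outside $D_Y$. On $E_0$ we have $\mathsf A^21_E\le\frac12+\frac3n$, so
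$$\mathbb E\,\alpha_0\big(\alpha-\tfrac12\big)=\mathbb E\,1_{E_0}\big(\mathsf A^21_E-\tfrac12\big)\le\tfrac3n.$$

On the other hand, at every point,
$$\alpha_0\big(\alpha-\tfrac12\big)\ge\tfrac12\big(\alpha-\tfrac12\big)-\tfrac14\,1_{D_Y}.$$
Indeed, if $\alpha_0=\alpha$ or $\alpha\le\frac12$, the left side is at least $\alpha(\alpha-\frac12)\ge\frac12(\alpha-\frac12)$. Otherwise the point lies in $D_Y$, the left side is nonnegative, and the right side is nonpositive. Averaging gives $\mu(D_Y)\ge2\mu(E)-1-12/n$, which proves (2).

Choose a large independent subset of $S$. Split it into a single vector $x_o$ and two large ordered sets $X$ and $X'$. A *marked quadruple* $(x;x_1,x_2,x_3)$ is a 4-set with a distinguished element $x$. Call a marked quadruple in $X$ and a marked quadruple in $X'$ *compatible* if the set of $v$ satisfying both
$$v+x+\langle x_1+x_2,x_1+x_3\rangle\subseteq E\quad\text{and}\quad v+x_o+x'+\langle x'_1+x'_2,x'_1+x'_3\rangle\subseteq E$$
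has density at least $\delta=2\varepsilon/n^8$.

For any $n$-sets $Y\subseteq X$ and $Y'\subseteq X'$, inequality (2) gives $\mu(D_Y\cap(D_{Y'}+x_o))\ge2\varepsilon$. So $Y$ and $Y'$ contain a compatible pair.

Colour each element of $\binom X4\times\binom{X'}4$ by the set of $(j,j')\in[4]^2$ for which marking the $j$th and $j'$th elements gives a compatible pair. By the product Ramsey theorem, we may shrink $X$ and $X'$ to sets of size $n+10l+9$ on which this colour is constant. The colour is nonempty by the previous paragraph. Fix $(j,j')$ in it.

Assign to $I$ nine elements of $X$, leaving at least $l$ unused elements in each of the ten gaps that they determine. Do the same for $I'$ in $X'$. For each $(\tau,\tau')$, assign to $i_{\tau\tau'}$ an unused element of $X$ that comes $j$th in the quadruple it forms with $\tau$. Assign an element of $X'$ to $i'_{\tau\tau'}$ in the same way, using $j'$.

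For the resulting tuple $x$, each set $\{v:v+x(F_{\tau\tau'})\subseteq E\}$ has density at least $\delta$. The ambient space is large, so we can pick one vector from each of these sets in turn while keeping all chosen vectors independent. This gives an occurrence. ∎

## 4. The structure of dense $N$-free matroids

The first lemma is a standard large-spectrum argument.

**Lemma 8.** For every $\varepsilon>0$ there is $C$ such that every triangle-free matroid of density $\beta$ has density at least $2\beta-4\varepsilon$ on some coset of a subspace of codimension at most $C$.

*Proof.* Let $g$ be the indicator of the matroid. Let $W$ be the annihilator of $\{\xi:|\hat g(\xi)|\ge\varepsilon^4/2\}$. By Parseval's identity, $\operatorname{codim}W\le4\varepsilon^{-8}$. Let $f(v)$ be the average of $g$ on $v+W$. Then $\hat f$ equals $\hat g$ on $W^\perp$ and vanishes elsewhere.

Put $t(f)=\mathbb E_{u,v}f(u)f(v)f(u+v)=\sum_\xi\hat f(\xi)^3$. Since $t(g)=0$, Parseval's identity gives $t(f)\le\varepsilon^4/2$.

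Let $X=\{f\ge\varepsilon\}$. If $\mu(X)\ge\frac12+\varepsilon$, then $\mu(X\cap(X+u))\ge2\varepsilon$ for every $u$. This gives $t(f)\ge\varepsilon^4$, a contradiction. Hence $\beta\le\varepsilon+(\frac12+\varepsilon)\max f$, and the lemma follows. ∎

The *deficiency* of a matroid on a coset is the proportion of that coset lying outside the matroid.

**Lemma 9.** Let $\chi(N)=d+1\ge2$ and $0\le\kappa<\kappa'<1/2$. There is $C$ with the following property. Suppose that $\dim V\ge C$ and that $M\subseteq V$ is $N$-free with $\mu(M)\ge1-2^{-d}(1+\kappa)$. Then there are subspaces $W\le V'\le V$ such that:

- $\operatorname{codim}W\le C$ and $\dim(V'/W)=d$;
- the deficiencies of $M$ on the nonzero cosets of $W$ in $V'$ sum to at most $\kappa'$.

*Proof.* Put $\varepsilon=(\kappa'-\kappa)/5$ and $r=\dim\langle N\rangle$. Identify $V$ with a finite field. Linear maps $\langle N\rangle\to V$ correspond to the solutions of a system of rank $|N|-r$ in $|N|$ unknowns, with coefficients in $\mathbb F_2$. Every such map sending $N$ into $M$ is non-injective, so there are at most $2^r|V|^{r-1}$ of these.

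By (Rem), there is $M'\subseteq M$ with $\mu(M\setminus M')\le\varepsilon2^{-d}$ such that no linear map sends $N$ into $M'$. Some linear map sends $N$ into $\mathrm{PG}(d,2)$, so $M'$ is $\mathrm{PG}(d,2)$-free. By (Cam), there is a subspace $V_0$ of codimension $d-1$ such that $M'\cap V_0$ is triangle-free.

Let $\beta$ be the density of $M'$ on $V_0$. Let $\Delta$ be the sum of its deficiencies on the other cosets of $V_0$. The density assumption gives
$$1-2\beta+2\Delta\le\kappa+\varepsilon.$$
By Lemma 8 there is a coset $v_1+W\subseteq V_0$, of bounded codimension, on which $M'$ has deficiency at most $1-2\beta+4\varepsilon\le\kappa'<1/2$. A triangle-free matroid has density at most $1/2$ on any subspace, so $v_1\notin W$.

Choose $v_2,\dots,v_d$ independently and uniformly from cosets forming a basis of $V/V_0$. Apart from $0$ and $v_1$, the linear combinations of $v_1,\dots,v_d$ consist of two uniformly distributed points in each nonzero coset of $V_0$. The expected sum of the deficiencies of $M'$ on their $W$-cosets is therefore $2\Delta$.

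So for some choice, $V'=W+\langle v_1,\dots,v_d\rangle$ has total deficiency at most $1-2\beta+4\varepsilon+2\Delta\le\kappa'$. ∎

## 5. From patterns to exact thresholds

**Theorem 10.** Let $\mathcal F$ be a pattern of cost $\gamma>0$. Let $1\le m\le d$ be integers with $m\gamma<1/2$. Then there is a matroid $N$ with
$$\chi(N)=d+1\qquad\text{and}\qquad\theta(N)=1-2^{-d}(1+m\gamma).$$

*Proof.* Write $\mathcal F=(F_1,\dots,F_l)$ with $F_j\subseteq\mathbb F_2^k$. Fix $\rho_0$ with $1/2<\rho_0<1-\gamma$.

**Step 1. Excluding large affine subspaces.** We show that there is $r_0$ such that, if $\mu(E)\ge\rho_0$ and $(S,E)$ has no occurrence of $\mathcal F$, then $S$ contains no affine subspace of dimension $r_0$.

Suppose $x_0+U\subseteq S$ with $\dim U$ large. The set $E\cap(E+x_0)$ has density at least $2\rho_0-1$ on some coset of $U$. By (ES) it contains some $y+U'$ with $U'\le U$ and $\dim U'=k+l$. Then $y+U'+\langle x_0\rangle\subseteq E$. Greedily choosing independent vectors $x_i\in x_0+U'$ and $y_j\in y+U'$ gives an occurrence.

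**Step 2. The matroid $N$.** Put $r=r_0+d$. A *block* is a set $P\setminus C$, where $C\le P$ are spaces of dimensions $r$ and $r+d$. We call $C$ its *centre*. Blocks have the following property.

> **(B)** If $\ell:P\to\mathbb F_2^d$ is linear and $(\ker\ell)\setminus C$ contains no affine subspace of dimension $r_0$, then $\ker\ell=C$.

Indeed, if $v\in(\ker\ell)\setminus C$, then $v+(C\cap\ker\ell)$ lies in $(\ker\ell)\setminus C$ and has dimension at least $r_0$. So $\ker\ell\subseteq C$, and equality follows by comparing dimensions.

Fix a subspace $L\le\mathbb F_2^d$ of dimension $m-1$. Build $N$ in three stages.

1. Start with a block $P_0\setminus C_0$. Fix a linear map $b:\mathbb F_2^d\to P_0$ with $P_0=C_0\oplus b(\mathbb F_2^d)$.
2. For each $w\in\mathbb F_2^d\setminus L$, add two *pieces of type $w$*. Each piece uses $k+l$ new independent vectors $e_1,\dots,e_k,f_1,\dots,f_l$. It consists of the points $e_i$ and the sets $f_j+e(F_j)$. Call the vectors $e_i$ and $f_j+b(w)$ *pinned*.
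3. For each pinned vector $v$, add a block whose centre contains $v$ and which is spanned by $v$ and $r+d-1$ new independent vectors.

Define a linear map $\ell:\langle N\rangle\to\mathbb F_2^d$ as follows. Set $\ell(C_0)=0$ and $\ell(b(w))=w$. On a piece of type $w$, set $\ell(e_i)=0$ and $\ell(f_j)=w$. This map kills every pinned vector, so it extends to each block of stage 3 with kernel equal to the centre.

The only points of $N$ killed by $\ell$ are the points $e_i$ of the pieces. These are independent, so one further linear functional is nonzero on all of them. Hence $\chi(N)\le d+1$.

Conversely, by (B), a linear map to $\mathbb F_2^d$ vanishing nowhere on $N$ would kill every centre, and hence the points $e_i$. So $\chi(N)=d+1$.

**Step 3. The lower bound on $\theta(N)$.** Let $0<\eta<1-\gamma-\rho_0$. Take a pair $(S,E)$ in a space $W$ with no occurrence, with $\mu(E)\ge1-\gamma-\eta$, and with $\chi(S)$ arbitrarily large.

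Fix independent $w_1,\dots,w_m\in\mathbb F_2^d$. Define $M\subseteq W\times\mathbb F_2^d$ by specifying its fibre over each $w\in\mathbb F_2^d$:

- the fibre over $0$ is $S$;
- the fibre over each $w_i$ is $E$;
- every other fibre is $W$.

Then $\chi(M)\ge\chi(S)$ and $\mu(M)\ge1-2^{-d}(1+m\gamma+m\eta)$. It suffices to show that $M$ is $N$-free.

Suppose that $\varphi=(\psi,\ell):\langle N\rangle\to W\times\mathbb F_2^d$ embeds $N$ in $M$. By Step 1 and (B), the kernel of $\ell$ on the span of each block is its centre. Hence $\ell\circ b$ is invertible and $\ell$ kills every pinned vector.

Since $\dim L=m-1$, there are $w\notin L$ and $h\le m$ with $\ell(b(w))=w_h$. On both pieces of type $w$ we then have $\ell(e_i)=0$ and $\ell(f_j)=w_h$.

So $\varphi$ maps the direct sum of the spans of these two pieces injectively into $W\times\langle w_h\rangle$. The kernel of $\psi$ on this sum therefore has dimension at most 1, and $\psi$ is injective on one of the two spans. For that piece, the vectors $\psi(e_i)$ and $\psi(f_j)$ form an occurrence in $(S,E)$. This is a contradiction.

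**Step 4. The upper bound on $\theta(N)$.** Fix $0\le\kappa<m\gamma$. Choose $\kappa'$ and $\gamma'$ with
$$\kappa<\kappa'<m\gamma'<m\gamma.$$
Suppose that $M$ is $N$-free, that $\mu(M)\ge1-2^{-d}(1+\kappa)$, and that $\chi(M)$ is sufficiently large. We obtain a contradiction by embedding $N$ in $M$.

Apply Lemma 9 and put $S=M\cap W$. Both $\chi(S)$ and $\dim W$ are as large as we need. At most $m-1$ nonzero cosets of $W$ in $V'$ have deficiency at least $\gamma'$. We can therefore identify $V'$ with $W\times\mathbb F_2^d$ so that $M$ has density greater than $1-\gamma'$ on $W\times\{w\}$ for every $w\notin L$.

We construct an injective linear map $\varphi$ stage by stage. At each point, $U\le V'$ denotes its current image, which has dimension at most $\dim\langle N\rangle$.

*Claim.* For $v\in W$ and $r'\in\{r-1,r\}$, there is a subspace $P\le V'$ of dimension $r'+d$ such that
$$P\cap U=0,\qquad P+W=V',\qquad P\setminus W\subseteq M\cap(M+v).$$

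The set $(M\cap(M+v)\cap V')\setminus W$ has density at least $1-2^{-d}(1+2\kappa')>1-2^{1-d}$ in $V'$. By (ES) it contains a set $P'\setminus C'$, where $C'\le P'$ has codimension $d$ and $\dim C'=\dim\langle N\rangle+r+d$. Since this set avoids $W$, we have $C'=P'\cap W$ and $P'+W=V'$.

Choose $r'$ vectors from $C'$, and then one vector from each of $d$ cosets forming a basis of $P'/C'$. Each choice can be made outside the span of $U$ and the earlier choices. The chosen vectors span a suitable $P$, proving the claim.

*Stage 1.* Apply the claim with $v=0$ and $r'=r$. Map $P_0$ isomorphically onto $P$ so that $\varphi(C_0)=P\cap W$ and $\varphi(b(w))\in W\times\{w\}$ for all $w$.

*Stage 2.* To embed a piece of type $w$, let $W'$ be a complement of $U\cap W$ in $W$. Choose a coset $t+W'\subseteq W\times\{w\}$ on which $M$ has density greater than $1-\gamma'$. If this coset meets $U$, take the representative $t$ in $U$. In either case,
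$$W'\cap(U+\langle t\rangle)=0.$$

Since $\chi(S\cap W')$ is large and $\gamma'<\gamma$, the pair $(S\cap W',(M+t)\cap W')$ in $W'$ has an occurrence $x_1,\dots,x_k,y_1,\dots,y_l$. Put $\varphi(e_i)=x_i$ and $\varphi(f_j)=t+y_j$. These vectors are independent modulo $U+\langle t\rangle$, so $\varphi$ remains injective. The piece is mapped into $M$, and its pinned vectors are mapped into $W$.

*Stage 3.* Let $v\in U\cap W$ be the image of a pinned vector, so $v\neq0$. Apply the claim with $r'=r-1$. Then $(P+\langle v\rangle)\setminus W$ is a block contained in $M$, and its centre contains $v$. Since $P\cap U=0$, the map $\varphi$ extends injectively to the corresponding block of $N$.

This embeds $N$ in $M$, a contradiction. Hence $\theta(N)\le1-2^{-d}(1+\kappa)$ whenever $0\le\kappa<m\gamma$. ∎

## 6. Proofs of the main theorems

**Proof of Theorem 1.** The matroid of Theorem 10 satisfies
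$$2^{\chi(N)}(1-\theta(N))=2+2m\gamma.$$

(a) Take $d=c-1$, $m=1$ and the pattern $\mathcal F^*$. Its cost is $1/4$ by Proposition 7.

(b) Take $d=c-1$, $m=1$ and the patterns $\mathrm{Ev}_k$ for large $k$. By Proposition 6 their costs $\gamma_k$ are positive and tend to zero, so they take infinitely many values.

(c) Take the pattern $\mathrm{Ev}_k$ and $d=m$. Every number $2+2m\gamma_k<3$, with $m$ a positive integer, occurs. Since $\gamma_k\to0$, these numbers are dense in $[2,3]$. ∎

**Proof of Theorem 2.** Take $(S,E)$ from Proposition 6 and put
$$M=(S\times\{0\})\cup(E\times\{1\}).$$
Then $\mu(M)\ge\frac12-\frac4{\sqrt k}$, and $\chi(M)$ is arbitrarily large. Since $S$ contains no affine plane, every affine subspace of dimension at least 3 in $M$ lies in $E\times\{1\}$.

*The lower bound for $A_k$.* An embedding of $A_k$ in $M$ would send $e_0+\langle e_1,\dots,e_k\rangle$ into $E\times\{1\}$. It would therefore send $e_1,\dots,e_k$ into $S\times\{0\}$. This contradicts Proposition 6, so $M$ is $A_k$-free.

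*A matroid in $\mathcal N_0$.* Take independent vectors $f$, $e_i$, $a_{i1}$, $a_{i2}$, $a_{i3}$ for $i\le k$. Take 3-dimensional spaces $U_0$ and $U_{ij}$, for $i\le k$ and $j\le4$, independent of these vectors and of each other. Put $a_{i4}=a_{i1}+a_{i2}+a_{i3}+e_i$, and define
$$N=\{e_1,\dots,e_k\}\ \cup\ \big(f+e(\mathrm{Ev}_k)\big)\ \cup\ (f+U_0)\ \cup\ \bigcup_{i,j}(a_{ij}+U_{ij}).$$

Let $H$ be the kernel of the functional that equals 1 on $f$ and on all $a_{ij}$, and vanishes on the $e_i$, on $U_0$ and on the $U_{ij}$. Then $N\cap H=\{e_1,\dots,e_k\}$ is independent. The set $\{e_1,a_{11},\dots,a_{14}\}$ is an odd circuit, so $\chi(N)=2$.

Every circuit has a positive even number of points outside $H$. If it has exactly two, they differ by a vector of $\langle e_1,\dots,e_k\rangle$. Both then lie in $f+e(\mathrm{Ev}_k)$, so the circuit is even. Hence $N\in\mathcal N_0$.

An embedding of $N$ in $M$ would send $f$ and every $a_{ij}$ into $E\times\{1\}$. It would then send every $e_i$ into $S\times\{0\}$, and $f+e(\mathrm{Ev}_k)$ into $E\times\{1\}$. This again contradicts Proposition 6. So $\theta(N)\ge\frac12-\frac4{\sqrt k}$.

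*The upper bound for $A_k$.* Fix $0\le\kappa<\kappa'<2^{-k}$. Suppose that $M'$ is $A_k$-free, has density at least $(1-\kappa)/2$, and has sufficiently large critical number. Lemma 9, with $d=1$, gives a subspace $W$ of bounded codimension and a nonzero coset of $W$ on which $M'$ has deficiency less than $2^{-k}$.

Choose independent $x_1,\dots,x_k\in M'\cap W$. That coset of $W$ is partitioned into cosets of $\langle x_1,\dots,x_k\rangle$, and one of them must lie entirely in $M'$. Together with the $x_i$ it forms a copy of $A_k$, a contradiction. Letting $\kappa\to2^{-k}$ gives $\theta(A_k)\le\frac12-2^{-k-1}$. ∎

**Remaining questions.** These results do not classify all critical thresholds. I do not know whether $2^{\chi(N)}(1-\theta(N))$ can lie strictly between 3 and 4, which matroids have threshold 0, or whether $A_2=M(K_4)$ has threshold $1/4$.
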